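\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vmin}{\underline{v}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of the Dictatorship Theorem\\ for Non Quasi-linear Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When utilities are quasi-linear, payments offer an escape from the Gibbard-Satterthwaite theorem. Ma, Meir and Parkes showed that this escape ends at the boundary of the \emph{parallel domain}. Suppose there are at least three alternatives, every agent's domain contains an unrestricted parallel domain, and all agents but at most one also have a non-parallel type. Then a strategy-proof, deterministic, onto and individually rational mechanism that pays no subsidy is a fixed price dictatorship. We give a short, self-contained proof of this theorem under its original hypotheses. Roberts' theorem is not assumed: we derive it from two opposing inequalities and Cauchy's equation. The rest follows because a non-parallel type violates the law of demand, and a second influential agent would turn this violation into a failure of her own weak monotonicity.
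\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns mechanisms that choose one of at least three alternatives and may charge the agents for the choice. If no money changes hands and preferences are unrestricted, strategy-proofness and ontoness force a dictator \citep{gibbard,satterthwaite}. With money and quasi-linear utilities, the VCG mechanisms avoid this conclusion \citep{vickrey,clarke,groves}, and \citet{roberts} proved that every implementable onto rule maximizes an affine function of the agents' values.

\citet{mmp} determined how far quasi-linearity can be relaxed. They call a type \emph{parallel} if the premium it would pay for one alternative over another is the same at all relevant utility levels. Weighted VCG mechanisms extend to parallel types. Their main result, Theorem~3 of that paper, says that adding one non-parallel type for each of $n-1$ of the $n$ agents leaves only fixed price dictatorships.

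The original proof has three stages. It establishes Roberts' theorem for parallel types, shows that only one agent has positive weight, and extends that agent's dictatorship to all profiles. We keep this order and replace the argument at each stage.

\begin{itemize}
\item \emph{Affine maximization.} The original adapts the opening claims of a proof by \citet{lmn}, and relies on that paper for the remainder, which uses convexity and separation. We attach one real-valued \emph{margin} function to each ordered pair of alternatives. Margins sum to at most zero around a pair and to at least zero around a triangle. Both sums must then vanish, which makes the margins affine.
\item \emph{A single positive weight.} The original bounds a price difference from above and from below, using two constructed profiles whose prices are checked alternative by alternative. We observe that a non-parallel type sometimes switches to an alternative as its relative price rises. This contradicts weak monotonicity for any other agent who controls those prices.
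\item \emph{Passing between parallel and general profiles.} The original uses two inductions on the number of non-parallel agents, one for ontoness and one for the dictatorship. Both give way to a one-line fact: any report can be replaced by a parallel one without changing the outcome.
\end{itemize}

Section~\ref{sec:prelim} sets up the model and proves three elementary lemmas about prices. Section~\ref{sec:roberts} proves Roberts' theorem, and Section~\ref{sec:dictatorship} proves the dictatorship theorem. No outside result is used, and no proof is deferred.

\subsection{Related Work}

The model, the notion of a parallel type and the dictatorship theorem are due to \citet{mmp}, following a two-agent result in \citet{mmp16}. Our Lemma~\ref{lem:demand}(i) and Lemma~\ref{lem:menu} reprove their two basic observations on demand and on standard prices; the latter is a form of the taxation principle. The closest later work is by \citet{nehama}, who treats preferences that agree with a quasi-linear utility above a threshold, and characterizes their mechanisms by a simple reduction to the quasi-linear case. This shortens the first stage above, but takes Roberts' theorem as an input. We know of no earlier simplification of the other two stages.

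Roberts' theorem has several proofs, among them those of \citet{lmn}, \citet{jmm}, \citet{dn}, \citet{vohra}, \citet{ms} and \citet{cmt}. Ours owes most to \citet{roberts} and \citet{lmn}. Its first step is Claim~1 of \citet{lmn}, stated for weak monotonicity \citep{bikh}. Their first proof also measures a threshold $\gamma(a,b)$ along the diagonal of $\R^n$ and shows it to be additive around triangles. In our notation that threshold is $-g_{ab}(0)$. The change we make is to measure it from \emph{every} point of $\R^n$, in the manner of a benefit function \citep{luenberger}, so that the triangle identity becomes a functional equation. Deducing linearity from additivity and monotonicity is also the idea of the second proof of \citet{lmn}. That proof works with a single agent's prices, and assumes that the agent is decisive. Margins along the diagonal are always finite, so we need no such assumption.

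\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a finite set $A$ of alternatives. A \emph{type} $u_i$ of agent $i$ gives her utility $u_{i,a}(z)$ when $a\in A$ is chosen and she pays $z\in\R$. Put $v_{i,a}=u_{i,a}(0)$ and $\vmin_i=\min_a v_{i,a}$. All types satisfy, for every $a$:
\begin{enumerate}[({S}1)]
\item $u_{i,a}$ is continuous and strictly decreasing;
\item $\lim_{z\to\infty}u_{i,a}(z)<\vmin_i$.
\end{enumerate}
Agent $i$ has a set $U_i$ of possible types, and $\mathcal U=\prod_i U_i$. A \emph{mechanism} $(x,t)$ selects an alternative $x(u)$ and payments $t_i(u)\in\R$ at each profile $u\in\mathcal U$. The properties of interest are the following.
\begin{enumerate}[({P}1)]
\item \emph{Dominant-strategy incentive compatibility:} $u_{i,x(u)}(t_i(u))\ge u_{i,x(u')}(t_i(u'))$ whenever $u,u'\in\mathcal U$ differ only in the type of $i$.
\item \emph{Determinism:} $x$ and $t$ involve no randomization.
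\item \emph{Ontoness:} $x(\mathcal U)=A$.
\item \emph{Individual rationality:} $u_{i,x(u)}(t_i(u))\ge\vmin_i$ for all $i$ and $u$.
\item \emph{No subsidy:} $t_i(u)\ge 0$ for all $i$ and $u$.
\end{enumerate}

\begin{definition}[Fixed Price Dictatorship]
A mechanism is a \emph{fixed price dictatorship} if there are an agent $i^*$ and prices $z\in\R^A$ such that $x(u)\in\argmax_a u_{i^*,a}(z_a)$ and $t_{i^*}(u)=z_{x(u)}$ for all $u\in\mathcal U$.
\end{definition}

A \emph{menu} is a vector $\tau\in[0,\infty]^A$ with at least one zero entry. It is \emph{finite} if all its entries are. With the convention $u_{i,a}(\infty)=-\infty$, the \emph{demand} of a type at a menu is
\[
D(u_i,\tau)=\argmax_{a\in A}\,u_{i,a}(\tau_a).
\]
We write $\one$ for an all-ones vector and $\e_a$ for the unit vector of coordinate $a$.

\subsection{Parallel Domains}

By (S1) and (S2), the inverse $u_{i,a}^{-1}$ is defined, continuous and non-negative on $[\vmin_i,v_{i,a}]$. The \emph{willingness to pay} for $a$ is $p_{i,a}=u_{i,a}^{-1}(\vmin_i)$.

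\begin{definition}[Parallel Domain]
A type $u_i$ is \emph{parallel} if
\begin{equation}\label{eq:parallel}
u_{i,a}(z+p_{i,a}-p_{i,b})=u_{i,b}(z)\qquad\text{whenever } v_{i,a}\ge v_{i,b}\text{ and } 0\le z\le p_{i,b}.
\end{equation}
A set of parallel types is an \emph{unrestricted parallel domain} if every vector in $\R_{\ge0}^A$ with a zero entry is the willingness to pay of one of its members.
\end{definition}

At menus, a parallel type chooses as a quasi-linear type would. Every other type violates the law of demand.

\begin{lemma}\label{lem:demand}
Let $u_i$ be a type.
\begin{enumerate}[(i)]
\item If $u_i$ is parallel, then $D(u_i,\tau)=\argmax_a\,(p_{i,a}-\tau_a)$ for every menu $\tau$.
\item If $u_i$ is not parallel, there are finite menus $\tau,\tau'$ and alternatives $a,b$ with
\[
D(u_i,\tau)=\{a\},\qquad D(u_i,\tau')=\{b\},\qquad \tau_a-\tau_b>\tau'_a-\tau'_b.
\]
\end{enumerate}
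\end{lemma}

\begin{proof}
We drop the index $i$.

(i) Some alternative is free, so both maxima are attained only at alternatives with $\tau_a\le p_a$. Let $a,b$ be two alternatives satisfying this bound, with $v_a\ge v_b$. By \eqref{eq:parallel}, $u_b(\tau_b)=u_a(\tau_b+p_a-p_b)$. Hence $u_a(\tau_a)-u_b(\tau_b)$ has the same sign as $(p_a-\tau_a)-(p_b-\tau_b)$.

(ii) Let \eqref{eq:parallel} fail for $a,b$. Then $\delta(w)=u_a^{-1}(w)-u_b^{-1}(w)$ differs somewhere on $[\vmin,v_b]$ from $\delta(\vmin)=p_a-p_b$. By continuity there are $w,w'\in[\vmin,v_b)$ with $\delta(w)>\delta(w')$. Define the finite menu $\tau^w$ by $\tau^w_c=u_c^{-1}(w)$ if $v_c>w$, and $\tau^w_c=0$ otherwise. A worst alternative is free in this menu. No alternative gives utility above $w$, while $a$ and $b$ give exactly $w$, at positive prices. Define $\tau^{w'}$ likewise. For small $\epsilon>0$, the menus $\tau=\tau^w-\epsilon\e_a$ and $\tau'=\tau^{w'}-\epsilon\e_b$ have the required properties.
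\end{proof}

\subsection{Prices and Bids}

In this subsection each $U_i$ contains an unrestricted parallel domain, and $(x,t)$ satisfies (P1)--(P5).

\begin{lemma}\label{lem:menu}
For each $i$ and $u_{-i}$ there is a menu $T=T_i(u_{-i})$ such that $x(u)\in D(u_i,T)$ and $t_i(u)=T_{x(u)}$ for all $u_i\in U_i$.
\end{lemma}

\begin{proof}
By (P1) and (S1), all reports of $i$ that lead to $a$ carry the same payment. Let $T_a$ be this payment, or $\infty$ if no report leads to $a$. Then (P1) says that $x(u)\in D(u_i,T)$, and (P5) gives $T\ge0$. A type with $p_i=0$ values all alternatives at $\vmin_i$, so by (P4) it pays nothing. Thus $T$ has a zero entry.
\end{proof}

For each vector $\theta_i\in\R^A$, fix one parallel type in $U_i$ with willingness to pay $\theta_i-(\min_a\theta_{i,a})\one$. We say that agent $i$ \emph{bids} $\theta_i$ when she reports this type, and we denote the type by $\theta_i$ too. By Lemma~\ref{lem:demand}(i),
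\begin{equation}\label{eq:bid}
D(\theta_i,\tau)=\argmax_a\,(\theta_{i,a}-\tau_a)\qquad\text{for every menu }\tau.
\end{equation}
In the next lemma the other agents' types are arbitrary, and need not be parallel.

\begin{lemma}\label{lem:bids}
Fix $i$ and $u_{-i}$, and let $T=T_i(u_{-i})$.
\begin{enumerate}[(i)]
\item If the bid $\theta_i$ leads to $a$ and the bid $\eta_i$ leads to $b$, then $\theta_{i,a}-\theta_{i,b}\ge\eta_{i,a}-\eta_{i,b}$.
\item If some report of $i$ leads to $a$, then some bid leads to $a$.
\item If $\tau$ is a finite menu and every bid $\theta_i$ leads to an alternative in $D(\theta_i,\tau)$, then $T=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:menu} and \eqref{eq:bid} throughout.

(i) $T_a$ and $T_b$ are finite, and $\theta_{i,a}-\theta_{i,b}\ge T_a-T_b\ge\eta_{i,a}-\eta_{i,b}$.

(ii) $T_a$ is finite, and the bid $(T_a+1)\e_a$ demands only $a$ at $T$.

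(iii) For any $a$ and $\epsilon>0$, the bid $\tau+\epsilon\e_a$ leads to $a$. So $T_a$ is finite and $\tau_a+\epsilon-T_a\ge\tau_b-T_b$ for all $b$. As $a$ and $\epsilon$ are arbitrary, $\tau-T$ is constant. The constant is zero because both menus have minimum zero.
\end{proof}

\section{Roberts' Theorem}\label{sec:roberts}

This section deals only with rules $f:(\R^A)^n\to A$ on profiles of vectors. For such a profile $\theta$, let $\theta^{ab}\in\R^n$ have entries $\theta^{ab}_i=\theta_{i,a}-\theta_{i,b}$.

\begin{definition}[Weak Monotonicity]
The rule $f$ satisfies \emph{W-Mon} if $\theta^{ab}_i\ge\eta^{ab}_i$ whenever $f(\theta)=a$, $f(\eta)=b$ and $\theta_{-i}=\eta_{-i}$.
\end{definition}

\begin{theorem}[\citealp{roberts}]\label{thm:roberts}
Let $|A|\ge3$, and let $f$ be onto and satisfy W-Mon. There are weights $k_i\ge0$ with $\sum_ik_i=1$, and constants $C\in\R^A$, such that for all $\theta$,
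\[
f(\theta)\in\argmax_{a\in A}\Big\{\sum_{i\in N}k_i\theta_{i,a}+C_a\Big\}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: If $f(\theta)=a$ and $f(\eta)=b\ne a$, then $\theta_i^{ab}\ge\eta_i^{ab}$ for some $i$.}

Otherwise choose a profile $\zeta$ with $\theta_i^{ab}<\zeta_i^{ab}<\eta_i^{ab}$ for all $i$. Make its entries outside $\{a,b\}$ so low that $\zeta_i^{ac}>\theta_i^{ac}$ for all $c\ne a$, and $\zeta_i^{bc}>\eta_i^{bc}$ for all $c\neq b$. Move from $\theta$ to $\zeta$ one agent at a time. By W-Mon no move takes the outcome away from $a$, so $f(\zeta)=a$. Starting from $\eta$ instead gives $f(\zeta)=b$, a contradiction.

\medskip\noindent
\emph{Step 2: Margins around a pair.} For $a\ne b$ and $\alpha\in\R^n$, define the \emph{margin}
\[
g_{ab}(\alpha)=\sup_{\theta:\,f(\theta)=a}\ \min_{i\in N}\,\big(\alpha_i-\theta^{ab}_i\big).
\]
Since $f$ is onto, $g_{ab}>-\infty$. If $f(\theta)=a$ and $f(\eta)=b$, the agent $i$ from Step~1 satisfies $(\alpha_i-\theta_i^{ab})+(-\alpha_i-\eta_i^{ba})\le0$. Therefore
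\begin{equation}\label{eq:pair}
g_{ab}(\alpha)+g_{ba}(-\alpha)\le0,
\end{equation}
and all margins are finite. Directly from the definition, $g_{ab}$ is non-decreasing, $g_{ab}(\alpha+s\one)=g_{ab}(\alpha)+s$ for $s\in\R$, and
\begin{equation}\label{eq:win}
f(\theta)=a\quad\Longrightarrow\quad g_{ab}(\theta^{ab})\ge0\ \text{ for all }b\ne a.
\end{equation}

\medskip\noindent
\emph{Step 3: Margins around a triangle.} For distinct $a,b,c$ and $\alpha+\beta+\gamma=0$, we claim that
\begin{equation}\label{eq:triangle}
g_{ab}(\alpha)+g_{bc}(\beta)+g_{ca}(\gamma)\ge0.
\end{equation}
Suppose the sum is negative. Shift $\alpha,\beta,\gamma$ by multiples of $\one$, keeping their sum zero, so that the three terms are equal and hence all negative. Choose $\theta$ with $\theta^{ab}=\alpha$ and $\theta^{bc}=\beta$, so that $\theta^{ca}=\gamma$. Give every other alternative $d$ entries so low that $g_{da}(\theta^{da})<0$. Now \eqref{eq:win} excludes every possible value of $f(\theta)$, which proves the claim.

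Traversing the triangle backwards gives $g_{ba}(-\alpha)+g_{ac}(-\gamma)+g_{cb}(-\beta)\ge0$ as well. The six terms in these two inequalities form three pairs, each with sum at most zero by \eqref{eq:pair}. So equality holds in both \eqref{eq:pair} and \eqref{eq:triangle}. That is, for distinct $a,b,c$ and all $\alpha,\beta\in\R^n$,
\begin{equation}\label{eq:additive}
g_{ba}(-\alpha)=-g_{ab}(\alpha),\qquad g_{ab}(\alpha)+g_{bc}(\beta)=g_{ac}(\alpha+\beta).
\end{equation}

\medskip\noindent
\emph{Step 4: Margins are affine.} Fix $o\in A$, and put $C_o=0$ and $C_a=g_{ao}(0)$ for $a\ne o$. By \eqref{eq:additive}, $g_{ab}(0)=C_a-C_b$ for all $a\neq b$, and the functions $h_{ab}=g_{ab}-g_{ab}(0)$ satisfy
\[
h_{ab}(\alpha)+h_{bc}(\beta)=h_{ac}(\alpha+\beta).
\]
Setting $\beta=0$ gives $h_{ab}=h_{ac}$, and setting $\alpha=0$ gives $h_{bc}=h_{ac}$. Thus for any two ordered pairs, $h_{ab}=h_{ac}=h_{a'c}=h_{a'b'}$, where $c\notin\{a,a'\}$. The common function $h$ is additive and non-decreasing, with $h(\one)=1$. Put $k_i=h(\e_i)\ge0$. Then $h(s\e_i)=k_is$, for rational $s$ by additivity and for real $s$ by monotonicity. Hence $\sum_ik_i=1$ and
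\[
g_{ab}(\alpha)=\sum_{i\in N}k_i\alpha_i+C_a-C_b.
\]
With this formula, \eqref{eq:win} is the assertion of the theorem.
\end{proof}

\section{The Impossibility Result}\label{sec:dictatorship}

The following is the main theorem of \citet{mmp}, with its hypotheses and conclusion unchanged.

\begin{theorem}[Dictatorship]\label{thm:dictatorship}
Let $|A|\ge3$, and suppose that
\begin{enumerate}[({C}1)]
\item every $U_i$ contains an unrestricted parallel domain;
\item at least $n-1$ of the sets $U_i$ contain a non-parallel type.
\end{enumerate}
Then every mechanism on $\mathcal U$ that satisfies (P1)--(P5) is a fixed price dictatorship.
\end{theorem}

\begin{proof}
Let $f(\theta)$ be the outcome when the agents bid $\theta_1,\dots,\theta_n$. By Lemma~\ref{lem:bids}(i), $f$ satisfies W-Mon. By (P3) and Lemma~\ref{lem:bids}(ii), applied to each agent in turn, $f$ is onto. Take $k$ and $C$ from Theorem~\ref{thm:roberts}.

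Suppose that $k_j>0$, that the other agents bid $\theta_{-j}$, and that $\tau$ is a finite menu. Then
\begin{equation}\label{eq:prices}
k_j\tau+\sum_{i\ne j}k_i\theta_i+C\ \text{ is a multiple of }\one
\quad\Longrightarrow\quad T_j(\theta_{-j})=\tau.
\end{equation}
Indeed, maximizing $\sum_ik_i\theta_{i,a}+C_a$ is then the same as maximizing $\theta_{j,a}-\tau_a$, so Lemma~\ref{lem:bids}(iii) applies.

\medskip\noindent
\emph{Step 1: Only one weight is positive.} Suppose $k_i,k_j>0$ with $i\ne j$. By (C2) one of these agents, say $j$, has a non-parallel type $u_j$. Take $\tau,\tau',a,b$ for this type from Lemma~\ref{lem:demand}(ii). Let $j$ report $u_j$, let everyone outside $\{i,j\}$ bid $0$, and consider two bids of agent $i$:
\[
\theta_i=-(k_j\tau+C)/k_i,\qquad \eta_i=-(k_j\tau'+C)/k_i.
\]
By \eqref{eq:prices}, they present agent $j$ with the menus $\tau$ and $\tau'$ respectively. So they lead to $a$ and to $b$. Lemma~\ref{lem:bids}(i) for agent $i$ now gives $\tau_a-\tau_b\le\tau'_a-\tau'_b$, a contradiction.

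\medskip\noindent
\emph{Step 2: The agent with positive weight is a dictator.} Let $k_{i^*}=1$, and define the finite menu $z$ by $z_a=\max_bC_b-C_a$. By \eqref{eq:prices}, agent $i^*$ faces $z$ whenever all the others bid. Given any $u\in\mathcal U$, use Lemma~\ref{lem:bids}(ii) to replace the other agents' reports by bids, one at a time, without changing the outcome. This shows that
\[
x(u)\in D(u_{i^*},z)\qquad\text{for all }u\in\mathcal U.
\]
In particular, this holds for every bid of $i^*$ against any fixed $u_{-i^*}$. Lemma~\ref{lem:bids}(iii) then gives $T_{i^*}(u_{-i^*})=z$, and so $t_{i^*}(u)=z_{x(u)}$.
\end{proof}

\paragraph{On the Role of (C2)}
The same argument describes what happens under (C1) alone. Step~2 does not use (C2), so a mechanism with one positive weight is still a fixed price dictatorship. If two or more weights are positive, Step~1 shows that every agent with positive weight has only parallel types.

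Whenever those agents have only parallel types, $x(u)$ maximizes $\sum_ik_ip_{i,a}+C_a$ at every profile $u$. To see this, let $x(u)=a$ and replace the reports one at a time. Use Lemma~\ref{lem:bids}(ii) if $k_i=0$, and the bid $p_i+\epsilon\e_a$ if $k_i>0$. By Lemma~\ref{lem:demand}(i) the outcome remains $a$, and we may let $\epsilon\to0$ in Theorem~\ref{thm:roberts}. This recovers the extension of Roberts' theorem to parallel domains \citep[Theorem~2]{mmp}.

\paragraph{On Tightness}
The matching positive result \citep[Theorem~1]{mmp} follows from Lemma~\ref{lem:demand}(i). Assume (C1), and take constants $C$ and non-negative weights $k\ne0$ such that agents with positive weight have only parallel types. Select a maximizer of $\sum_ik_ip_{i,a}+C_a$, breaking ties by a fixed order. Agents with zero weight have no influence and pay nothing. An agent $j$ with positive weight pays according to the menu $\tau$ for which $k_j\tau+\sum_{i\ne j}k_ip_i+C$ is a multiple of $\one$.

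This menu does not depend on her report, and she demands the selected alternative at it. She can also obtain any alternative by bidding enough for it. Hence (P1)--(P5) hold. With two positive weights, each of two agents can force any outcome, so there is no dictator. The bound $n-1$ in (C2) therefore cannot be lowered.

\section{Conclusions}

The dictatorship theorem comes from a conflict between two facts. If two agents have positive weight, each can present the other with any finite menu, and weak monotonicity requires the resulting choices to obey the law of demand. A non-parallel type does not obey it. The first fact needs Roberts' theorem, which in turn needs only a comparison of margins around pairs and triangles. We have not treated the other impossibility results of \citet{mmp}, which assume two-slope domains or Pareto efficiency.

\end{document}
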